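\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\operatorname{G}}
\newcommand{\cat}{\operatorname{cat}}

\title{A Short Count of Periodic Trajectories of Finsler Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the lower bounds, due to Blagojevi\'c, Harrison,
Tabachnikov, and Ziegler, for the number of trajectories of odd prime period
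$r$ in a strictly convex billiard table with a possibly irreversible Finsler
metric. Applying a concave function to the side lengths makes the perimeter of
inscribed polygons proper without changing its critical points. The bound for
generic tables then follows from Smith's inequality for one rotation of the
sphere. The bound for arbitrary tables follows from the Borsuk--Ulam theorem
for $\Z_r$, by a covering argument adapted from Karasev and Volovikov. No
curvature estimates, spectral sequences, or cohomology rings of configuration
spaces are needed.
\end{abstract}

\noindent\emph{Key words:} Finsler billiards; periodic trajectories; cyclic
configuration spaces; Smith theory; Borsuk--Ulam theorem.

\section{Introduction}

Birkhoff \cite{Birkhoff} found periodic trajectories of a convex plane
billiard among the inscribed polygons of stationary perimeter. The same
principle holds in all dimensions and for Finsler metrics. To turn it into a
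count, one has to overcome two difficulties: the space of inscribed polygons
is not compact, and its topology has to be understood. This note gives a short
treatment of both.

\subsection{Euclidean billiards}

Let $M\subset\R^d$ be a smooth closed strictly convex hypersurface, and let
$N_E(M,r)$ be the number of its $r$-periodic billiard trajectories, taken up to
cyclic shift and reversal.

\begin{problem}
Find lower bounds for $N_E(M,r)$ that depend only on $d$ and $r$.
\end{problem}

The variational approach in dimension three was initiated by Babenko
\cite{Babenko}. For $d\ge3$ and an odd prime $r$, the results most relevant
here are the following.
\begin{itemize}\itemsep=0pt
\item \emph{Farber \& Tabachnikov} \cite{FT1,FT2}. For generic $M$, one has
$N_E(M,r)\ge(r-1)(d-1)$.
\item \emph{Karasev} \cite{Karasev}. For every $M$, one has
$N_E(M,r)\ge(r-1)(d-2)+2$. The proof feeds the cohomology rings found by Farber
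\cite{Farber} into a spectral sequence.
\item \emph{Karasev \& Volovikov} \cite[Section~5]{KV}. The topological part
of Karasev's theorem also follows from a covering argument, combined with a
cohomological index estimate from \cite{KarasevGenus} for the complement of the
diagonal in a power of a closed manifold.
\end{itemize}

\subsection{Finsler billiards}\label{sec:setting}

Billiards in Finsler geometry were introduced by Gutkin and Tabachnikov
\cite{GT}. We work in the setting of Blagojevi\'c, Harrison, Tabachnikov, and
Ziegler \cite{BHTZ}. Let $U$ be a $d$-dimensional Finsler manifold with
distance function $f$, not necessarily symmetric. The billiard table is a
compact domain $X\subset U$ whose smooth boundary $M$ is \emph{strictly
convex}, which means:
\begin{itemize}\itemsep=0pt
\item[(C1)] for any $x,y\in X$, the table contains exactly one geodesic from
$x$ to $y$, and its length is $f(x,y)$;
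\item[(C2)] the contact between $M$ and any tangent geodesic is of order
exactly two.
\end{itemize}
For distinct $x,y\in M$, we call the geodesic in (C1) a \emph{chord}. As in
\cite{BHTZ}, we take $f$ to be smooth off the diagonal of $M\times M$; see
Remark~\ref{rem:regularity} on this point.

Inscribed $r$-gons form the \emph{cyclic configuration space}
\[
\GG(M,r)=\{(x_1,\dots,x_r)\in M^r : x_i\ne x_{i+1}\text{ for all }i\},
\]
where indices are read modulo $r$. By the variational definition of the
reflection law, the $r$-periodic trajectories are the critical points of the
perimeter
\[
\Lambda=\ell_1+\dots+\ell_r\colon\ \GG(M,r)\longrightarrow\R,
\qquad \ell_i=f(x_{i-1},x_i).
\]
The group $\Z_r$ acts by shifting the indices and preserves $\Lambda$. We write
$N_F(M,r)$ for the number of $\Z_r$-orbits of critical points.

\subsection{The main result}

\begin{mtheorem}[\cite{BHTZ}]\label{main}
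Let $d\ge3$, let $r$ be an odd prime, and let $M$ be the strictly convex
boundary of a $d$-dimensional Finsler billiard table.
\begin{itemize}\itemsep=0pt
\item[\rm(A)] One has $N_F(M,r)\ge(r-1)(d-2)+2$.
\item[\rm(B)] If $M$ is generic, in the sense that $\Lambda$ is a Morse
function, then
\[
N_F(M,r)\ge
\begin{cases}
(r-1)d & \text{for even } d,\\
(r-1)(d-1) & \text{for odd } d.
\end{cases}
\]
\end{itemize}
\end{mtheorem}

In \cite{BHTZ}, part (A) is stated with $+1$ in place of $+2$, but the category
estimate proved there also gives the extra trajectory. What is new here is the
proof. It uses no result of \cite{BHTZ}. Besides basic Finsler geometry and
topology, it needs only the classical theorems of Morse,
Lusternik--Schnirelmann, Smith, and Borsuk--Ulam, each stated where it is used.

\begin{remark}
The three steps of the proof relate to earlier work as follows.

\emph{Compactness.} In \cite{FT1,BHTZ}, the space $\GG(M,r)$ is cut along a
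level set of $\prod\ell_i$, and $\Lambda$ is then studied on the resulting
boundary. In the Finsler case this takes a long chain of estimates. From these
papers we keep the idea that one short side of a critical polygon forces all
sides to be short, which is impossible. We prove this by one passage to the
limit, simultaneously for all functions $\sum\varphi(\ell_i)$ with $\varphi$
increasing and concave. This allows us to insert a logarithmic barrier, so that
no boundary appears. A different, multiplicative, modification of the Euclidean
perimeter near degenerate polygons occurs in Duzhin's thesis
\cite[Section~2]{Duzhin}.

\emph{Betti numbers.} In \cite{BHTZ}, the cohomology of
$\GG(S^{d-1},r)/\Z_r$ is computed from Farber's rings by a spectral sequence.
Only a lower bound on its total dimension is needed, and we read it off the
fixed set of a rotation. Smith theory also occurs in \cite[Section~6]{Duzhin},
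where it is applied to a different action, the cyclic permutation of the
factors of $M^3$.

\emph{Category.} The covering device, Lemma~\ref{lem:cover}, is taken from
Karasev and Volovikov \cite[proof of Theorem~5.1]{KV}. We use it twice, on the
unit sphere of a linear representation, and this removes the cohomological
index estimate on which their argument depends.
\end{remark}

\section{From billiards to a proper function on the cyclic configuration space}

\subsection{Background on Finsler geometry}

For general background see \cite{BCS}. The unit vectors at $y\in U$ form the
\emph{indicatrix} $I_y\subset T_yU$, a smooth quadratically convex hypersurface
surrounding the origin. The \emph{Legendre transform} of $v\in I_y$ is the
covector $D_v$ such that $\{D_v=1\}$ is the tangent hyperplane of $I_y$ at $v$.
It depends continuously on $(y,v)$. All geodesics have unit speed. We use three
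standard facts.

\begin{itemize}
\item[(F1)] For $u,v\in I_y$ one has $D_v(u)\le1$, with equality exactly when
$u=v$. This is the strict convexity of $I_y$.

\item[(F2)] If the chord from $x$ to $y$ has initial velocity $v$ and terminal
velocity $u$, then the partial differentials of $f$ at $(x,y)\in M\times M$ are
$-D_v|_{T_xM}$ and $D_u|_{T_yM}$. This is the first variation formula.

\item[(F3)] Suppose that chords from $x_n$ to $y_n$ have lengths $t_n\to0$, and
that their initial velocities converge to $w$. By continuity of the geodesic
flow, their velocities converge to $w$ uniformly. Hence the terminal velocities
tend to $w$, and $(y_n-x_n)/t_n\to w$ in a chart of $U$. Since $x_n,y_n\in M$,
the vector $w$ is tangent to $M$.
\end{itemize}

\subsection{The billiard table}

For completeness we verify two familiar consequences of strict convexity.

\begin{lemma}\label{lem:table}
No geodesic segment of positive length contained in $X$ is tangent to $M$,
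even at an endpoint. Moreover, $M$ is homeomorphic to $S^{d-1}$.
\end{lemma}

\begin{proof}
Write $X=\{h\le0\}$, where $0$ is a regular value of the smooth function $h$.
Let $\gamma$ be a geodesic with $\gamma'(0)=w\in T_yM$. Let $y_n\to y$ along a
curve in $M$ issuing from $y$ with velocity $w$, and let $\gamma_n$ be the
chord from $y$ to $y_n$. By (F3), the only possible limit of the initial
velocities of $\gamma_n$ is $w$. The function $h\circ\gamma_n$ is nonpositive
and vanishes at both ends, so its second derivative is nonnegative somewhere.
In the limit, $(h\circ\gamma)''(0)\ge0$, and (C2) makes this inequality strict.
Thus $\gamma(t)\notin X$ for small $t\neq0$, which proves the first claim.

Fix an interior point $o\in X$, and send $y\in M$ to the initial velocity of
the geodesic from $o$ to $y$ in $X$. This map $M\to I_o$ is continuous by (C1).
It is injective because, by the first claim, a geodesic from $o$ leaves $X$ the
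first time it meets $M$. By invariance of domain, its compact image is open in
the connected sphere $I_o$, so it is a homeomorphism.
\end{proof}

\subsection{The variational approach}

The next proposition contains all the analysis that we need.

\begin{proposition}\label{prop:proper}
There is a smooth $\Z_r$-invariant function $\Phi\colon\GG(M,r)\to\R$ such that
\begin{itemize}\itemsep=0pt
\item[\rm(1)] $\Phi$ and $\Lambda$ have the same critical points, and coincide
in a neighborhood of them;
\item[\rm(2)] the set $\{\Phi\ge c\}$ is compact for every $c\in\R$.
\end{itemize}
\end{proposition}

Call a smooth function $\varphi\colon(0,\infty)\to\R$ \emph{admissible} if
$\varphi'$ is positive and nonincreasing. We will find $\Phi$ among the
functions
\[
\Lambda_\varphi=\varphi(\ell_1)+\dots+\varphi(\ell_r).
\]
The perimeter itself corresponds to $\varphi(t)=t$.

For an inscribed polygon, let $u_i,v_i\in I_{x_i}$ be the incoming and the
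outgoing velocity at $x_i$. Thus the $i$th side has length $\ell_i$, initial
velocity $v_{i-1}$, and terminal velocity $u_i$. By (F2), the polygon is
critical for $\Lambda_\varphi$ if and only if
\begin{equation}\label{eq:critical}
\varphi'(\ell_i)\,D_{u_i}=\varphi'(\ell_{i+1})\,D_{v_i}
\quad\text{on } T_{x_i}M,\qquad i=1,\dots,r.
\end{equation}

\subsection{Critical polygons have no short sides}

\begin{lemma}\label{lem:short}
There is a number $\delta>0$, independent of $\varphi$, such that for every
admissible $\varphi$ all sides of every critical polygon of $\Lambda_\varphi$
are longer than $\delta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of polygons, each critical for its own admissible
function, along which $\min_i\ell_i\to0$. Pass to a subsequence along which
$x_i,u_i,v_i$ converge to $\bar x_i,\bar u_i,\bar v_i$ for all $i$, and the
ordering of the numbers $\ell_1,\dots,\ell_r$ does not change.

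Say that a side \emph{collapses} if its length tends to zero. At least one side
does. If the $i$th side collapses, then by (F3) the vectors $\bar v_{i-1}$ and
$\bar u_i$ are equal and tangent to $M$. If it does not collapse, it converges
to a chord, and $\bar v_{i-1}$ is not tangent to $M$ by Lemma~\ref{lem:table}.

We claim that
\begin{equation}\label{eq:claim}
\text{if the $i$th side collapses, then }\ \bar v_i=\bar u_i.
\end{equation}
Suppose first that $\ell_i\le\ell_{i+1}$ along the sequence. Then
$\varphi'(\ell_{i+1})/\varphi'(\ell_i)\in(0,1]$. If $c\in[0,1]$ is a limit
point of these ratios, then \eqref{eq:critical} gives
\[
D_{\bar u_i}=c\,D_{\bar v_i}\quad\text{on } T_{\bar x_i}M.
\]
Evaluating on the tangent vector $\bar u_i$, we get
$1=c\,D_{\bar v_i}(\bar u_i)$. Hence $D_{\bar v_i}(\bar u_i)\ge1$, and
$\bar v_i=\bar u_i$ by (F1). Suppose now that $\ell_{i+1}\le\ell_i$. Then the
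$(i+1)$st side collapses as well, so $\bar v_i$ is tangent to $M$, and the same
argument applies with $u_i$ and $v_i$ interchanged. This proves
\eqref{eq:claim}.

By \eqref{eq:claim}, if the $i$th side collapses, then $\bar v_i$ is tangent to
$M$, so the $(i+1)$st side collapses too. Going around the polygon, we see that
all sides collapse, and that all $\bar u_i$ and $\bar v_i$ are equal to a single
unit vector $w$. In a chart around its base point, (F3) gives
$x_i-x_{i-1}=\ell_i(w+o(1))$. Summing over $i$ and dividing by $\sum\ell_i$, we
obtain $0=w+o(1)$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:proper}}

Take $\delta$ from Lemma~\ref{lem:short}. Let $\chi\colon(0,\infty)\to[0,1]$ be
smooth and nonincreasing, equal to $1$ near zero and to $0$ on
$[\delta,\infty)$. Put
\[
\varphi(t)=t-\int_t^\infty\frac{\chi(s)}{s}\,ds,
\qquad \Phi=\Lambda_\varphi .
\]
Since $\varphi'(t)=1+\chi(t)/t$, the function $\varphi$ is admissible. By
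Lemma~\ref{lem:short}, the critical points of both $\Phi$ and $\Lambda$ lie in
the open set $\{\min_i\ell_i>\delta\}$, where $\Phi=\Lambda$. This proves (1).

The terms $\varphi(\ell_i)$ are bounded above on $\GG(M,r)$, and
$\varphi(t)\to-\infty$ as $t\to0$. Therefore $\{\Phi\ge c\}$ is a closed subset
of the compact set $\{x\in M^r:\min_i\ell_i\ge\varepsilon\}$ for some
$\varepsilon>0$. This proves (2). \qed

\section{Topology of the cyclic configuration space of a sphere}

From now on $r$ is an odd prime. Then $\Z_r$ acts freely on $\GG(S^{d-1},r)$,
and
\[
Q=\GG(S^{d-1},r)/\Z_r
\]
is a smooth manifold. For a space $Y$, put $b(Y)=\sum_k\dim H_k(Y;\F_r)$. The
\emph{category} $\cat(Y)$ is one less than the least number of open sets, each
contractible in $Y$, that cover $Y$.

\begin{theorem}\label{thm:betti}
$b(Q)\ge2\lfloor d/2\rfloor\,(r-1)$.
\end{theorem}

\begin{theorem}\label{thm:cat}
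$\cat(Q)\ge(r-1)(d-2)+1$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:betti}}

We use the \emph{Smith inequality}, due in this form to Floyd \cite{Floyd}: if
$T$ is a diffeomorphism of a manifold $Y$ with $T^r=\mathrm{id}$, then
\begin{equation}\label{eq:smith}
b(\operatorname{Fix}T)\le b(Y).
\end{equation}
Compactness of $Y$ is not required. See \cite[Theorem~III.4.1]{Bredon} for
finite-dimensional simplicial complexes, and \cite{Illman} for the
triangulation of smooth actions.

Put $m=\lfloor d/2\rfloor$, and write $\R^d$ as $\C^m$ or $\C^m\oplus\R$. Let
$\rho$ be the rotation that multiplies $\C^m$ by $e^{2\pi\sqrt{-1}/r}$ and fixes
the summand $\R$, if there is one. On $S^{d-1}$ it fixes no point when $d$ is
even, and only the two poles when $d$ is odd. The group $\langle\rho\rangle$
acts freely on the complement $S^*$ of these fixed points. The quotient
$S^*/\langle\rho\rangle$ is the lens space $S^{2m-1}/\Z_r$, or its product with
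an open interval. This lens space has homology $\F_r$ in each of the degrees
$0,\dots,2m-1$ \cite[Example~2.43]{Hatcher}, so $b(S^*/\langle\rho\rangle)=2m$.

Rotating all vertices of a polygon by $\rho$ commutes with the shift of indices.
It therefore defines a diffeomorphism $T$ of $Q$ with $T^r=\mathrm{id}$. The
class of $(x_1,\dots,x_r)$ is fixed by $T$ if and only if there is a $k\in\Z_r$
such that
\[
\rho x_i=x_{i+k}\quad\text{for all } i.
\]
The value $k=0$ is impossible: the vertices would alternate between two poles,
and $r$ is odd. For $k\ne0$, let $j$ be the inverse of $k$ modulo $r$. The
condition is then equivalent to $x_{i+1}=\rho^jx_i$ for all $i$. So
$\operatorname{Fix}T$ is the image in $Q$ of the sets of regular polygons
\[
P_j=\big\{\big(y,\rho^jy,\dots,\rho^{(r-1)j}y\big):y\in S^*\big\},
\qquad j=1,\dots,r-1.
\]
These sets are closed in $\GG(S^{d-1},r)$, pairwise disjoint, and
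shift-invariant. The shift acts on $P_j\cong S^*$ as $\rho^j$, which generates
$\langle\rho\rangle$. Hence $\operatorname{Fix}T$ is a disjoint union of $r-1$
copies of $S^*/\langle\rho\rangle$, and \eqref{eq:smith} gives
$b(Q)\ge2m(r-1)$. \qed

\subsection{Proof of Theorem~\ref{thm:cat}}

Call an open invariant subset of a $\Z_r$-space \emph{trivial} if it admits a
continuous equivariant map to $\Z_r$. Preimages of trivial sets under continuous
equivariant maps are trivial. We use the \emph{Borsuk--Ulam theorem} for $\Z_r$
in the covering form of Krasnosel'skii and Schwarz:
\begin{equation}\label{eq:BU}
\text{a sphere $S^{n-1}$ with a free $\Z_r$-action is not covered by fewer than
$n$ trivial sets.}
\end{equation}
This is also immediate from Dold's theorem \cite{Dold},
\cite[Theorem~6.2.6]{Matousek}, which says that such a sphere has no equivariant
map to a free $\Z_r$-complex of dimension less than $n-1$. Indeed, a cover by
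$N$ trivial sets and an invariant partition of unity give an equivariant map to
the $N$-fold join of $\Z_r$, which has dimension $N-1$.

\begin{lemma}\label{lem:cover}
Let $h_1,\dots,h_r$ be nonnegative continuous functions on a $\Z_r$-space $Y$,
permuted cyclically by the action. If at every point at least two of them are
nonzero, then the set $\{h_1\cdots h_r=0\}$ is covered by $r-2$ trivial subsets
of $Y$.
\end{lemma}

\begin{proof}
Fix $k$ with $1\le k\le r-2$. For each $k$-element subset $J\subset\Z_r$, put
\[
Y_J=\{y\in Y: h_i(y)<h_j(y)\text{ for all } i\in J,\ j\notin J\}.
\]
These sets are open and pairwise disjoint. The group permutes them according to
its action on $k$-element subsets, which is free because $r$ is prime. Their
union therefore maps continuously and equivariantly to a finite free
$\Z_r$-set, and hence to $\Z_r$. This trivial set contains every point at which
exactly $k$ of the functions vanish.
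\end{proof}

Suppose that $Q$ is covered by $N$ open sets, each contractible in $Q$. The
principal $\Z_r$-bundle $\GG(S^{d-1},r)\to Q$ is trivial over each of them, so
$\GG(S^{d-1},r)$ is covered by $N$ trivial sets. Consider the sphere
\[
\Sigma=\Big\{(z_1,\dots,z_r)\in(\R^d)^r:\ \sum z_i=0,\ \sum|z_i|^2=1\Big\}
\cong S^{d(r-1)-1}.
\]
The shift of indices has no fixed point on $\Sigma$, so $\Z_r$ acts freely. We
cover $\Sigma$ in three steps.
\begin{enumerate}
\item At least two of the vectors $z_i$ are nonzero, since their sum vanishes.
Lemma~\ref{lem:cover} with $h_i=|z_i|$ gives $r-2$ trivial sets covering the
points where some $z_i$ is zero.

\item On the open set where all $z_i$ are nonzero, put
$x_i=z_i/|z_i|\in S^{d-1}$. The points $x_i$ are not all equal, again since
$\sum z_i=0$. So at least two of the cyclic differences $x_{i+1}-x_i$ are
nonzero. Lemma~\ref{lem:cover} with $h_i=|x_{i+1}-x_i|$ gives $r-2$ trivial sets
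covering the points where $x_i=x_{i+1}$ for some $i$.

\item The remaining points form an open set, which $z\mapsto(x_1,\dots,x_r)$
maps equivariantly to $\GG(S^{d-1},r)$. It is covered by $N$ trivial sets.
\end{enumerate}
By \eqref{eq:BU}, we have $2(r-2)+N\ge d(r-1)$, that is,
$N\ge(r-1)(d-2)+2$. \qed

\section{Proof of the main result}

Let $g$ be a smooth function on a manifold $Y$ without boundary, and suppose
that all sets $\{g\le c\}$ are compact. The Lusternik--Schnirelmann theorem
\cite{Palais66} says that $g$ has at least $\cat(Y)+1$ critical points. If $g$
is a Morse function, then $Y$ has the homotopy type of a CW complex with one
cell for each critical point \cite[Theorem~3.5]{Milnor}, so there are at least
$b(Y)$ critical points.

Take $Y=\GG(M,r)/\Z_r$, and let $g$ be induced by $-\Phi$. By
Proposition~\ref{prop:proper}, the function $g$ has compact sublevel sets and
exactly $N_F(M,r)$ critical points, and it is Morse whenever $\Lambda$ is. By
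Lemma~\ref{lem:table}, the manifold $Y$ is homeomorphic to $Q$. Now
Theorem~\ref{thm:cat} gives part (A) of Theorem~\ref{main}. Since
$2\lfloor d/2\rfloor$ equals $d$ for even $d$ and $d-1$ for odd $d$,
Theorem~\ref{thm:betti} gives part (B). \qed

\begin{remark}\label{rem:regularity}
The smoothness of $f$, taken for granted in Section~\ref{sec:setting}, can fail
only if the two ends of some chord are conjugate. The proof covers this
borderline case as well. A chord is minimizing and depends continuously on its
ends, so $f$ is still $C^1$ off the diagonal and satisfies (F2). This suffices
for (A), because the Lusternik--Schnirelmann theorem holds for $C^1$ functions
\cite{Palais70}. In (B), the function $\Lambda$ is smooth by hypothesis. The
difference $\Phi-\Lambda$ involves only chords of length at most $\delta$, so it
is smooth once $\delta$ is chosen small enough.
\end{remark}

\end{document}
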